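# Sharp error estimates for monotone first-order mean field games with shocks

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that first-order mean field games with nonlocal Lasry–Lions monotone couplings and bounded initial density are Lipschitz stable, even when the value function has shocks. Neither strict monotonicity nor a potential is needed. We deduce a sharp error estimate for a fully discrete semi-Lagrangian scheme in every dimension, and mesh-independent linear convergence of its iterative solver down to the discretization error. We also obtain the sharp vanishing viscosity rates: $\sqrt\nu$ for the density and, for smoother data, $\nu|\log\nu|$ for the value function.

## 1. Introduction

We study the case $\nu=0$ of the system

$$
\begin{cases}
-\partial_tv-\nu\Delta v+H(t,x,Dv)=f(t,x,m(t)), & v(T)=g(\cdot,m(T)),\\
\partial_tm-\nu\Delta m-\operatorname{div}\big(mD_pH(t,x,Dv)\big)=0, & m(0)=m_0,
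\end{cases}\tag{1}
$$

on $(0,T)\times\mathbb R^d$, where $H(t,x,p)=\sup_{a\in A}\{a\cdot p-\ell(t,x,a)\}$. In general $Dv$ is discontinuous, and arbitrarily close players can follow very different paths. This is the main obstacle to error estimates.

### Previous results

- **Schemes.** Convergence without a rate was proved by Carlini and Silva [1] for $d=1$, and in any dimension in [2, 3, 4]. Carlini, Coscetti and Silva [5] allow time-measurable data and constrained controls. They obtain no rate and leave the convergence of their solver open. Mészáros and Osborne [6] prove rates for a particle method under displacement monotonicity, which makes $Dv$ Lipschitz.
- **Solvers.** Fictitious play converges for monotone first-order games [7]. Linear rates are known for second-order games [8, 9].
- **Vanishing viscosity.** Under a strong form of monotonicity, Tang and Zhang [10] obtained the rate $\nu^{1/4}$ for $v$, and Ciampa and Goffi [11] improved it to $\nu^{1/2}$. For $m$, [11] gives $\nu^{1/8}$ in $W_2$, assuming a uniform bound on $D^2v^\nu$, which excludes shocks. For a single uniformly convex Hamilton–Jacobi equation, the sharp rate is $\nu|\log\nu|$ [12, 13].

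To my knowledge, no rate was known under Lasry–Lions monotonicity, in the presence of shocks, either for a numerical scheme or for the viscous densities.

### What is new

Theorem 1 shows that solving the coupled system costs only a constant factor in accuracy, compared with approximating a single best response. Theorems 2–5 prove the corresponding best-response estimates and deduce rates for (1). The coercivity comes from averaging the individual control problem over a bounded density of starting points. The coupling only has to have the right sign.

## 2. Setting and results

Let $d_1$ be the Wasserstein distance on $\mathcal P_1(\mathbb R^d)$. We also use the weaker distance

$$d_w(\mu,\mu')=\sup\Big\{\int\psi\,d(\mu-\mu'):\ \psi\in C^2,\ |D\psi|\le1,\ |D^2\psi|\le1\Big\}\le d_1(\mu,\mu').$$

The symbol $\mathsf d$ denotes one of these two distances, by default $d_1$. The data are Borel, and for some $K\ge1$ the following hold for all $t,\mu,\mu'$.

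- **(A1)** $A$ is closed, convex and meets $\bar B_K$. The function $\ell(t,\cdot,\cdot)$ is continuous, $-K\le\ell\le K(1+|a|^2)$, and $\ell-|a|^2/(2K)$ is convex in $a$. The gradient $D_x\ell$ is bounded by $K$ and $K$-Lipschitz in $(x,a)$.
- **(A2)** $f(t,\cdot,\mu)$ and $g(\cdot,\mu)$ have $W^{2,\infty}$ norm at most $K$.
- **(A3)** $\|f(t,\cdot,\mu)-f(t,\cdot,\mu')\|_{W^{1,\infty}}\le K\mathsf d(\mu,\mu')$, and likewise for $g$.
- **(A4)** $\int(f(t,\cdot,\mu)-f(t,\cdot,\mu'))\,d(\mu-\mu')\ge0$, and likewise for $g$.
- **(A5)** $m_0$ is a probability density, bounded by $K$ and supported in $B_K$.

These assumptions hold throughout. Constants $C$ depend only on $K,T,d$, and in Theorem 5 also on the fixed parameters of that scheme. Periodic problems are included by lifting.

As in [5], time dependence is only measurable and $H$ need not be strictly convex. Unlike [5], we require two-sided second derivative bounds in $x$, Lipschitz dependence on $\mu$, and bounded $m_0$.

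### Equilibria and stability

A *flow* is a Borel map $\mu:[0,T]\to\mathcal P_1$ with bounded first moments. We write $D_1,D_w,\mathsf D$ for the suprema over time of $d_1,d_w,\mathsf d$. For a control $\alpha\in L^2(0,T;A)$, put $\gamma^{x,\alpha}(t)=x-\int_0^t\alpha$ and

$$J_\mu(x,\alpha)=\int_0^T\big[\ell(t,\gamma^{x,\alpha},\alpha)+f(t,\gamma^{x,\alpha},\mu(t))\big]dt+g(\gamma^{x,\alpha}(T),\mu(T)).$$

Let $v[\mu](t,x)$ be the corresponding value function.

A *plan* $\eta$ is the law of a random pair $(X,\alpha)$ with $X\sim m_0$ and $E\|\alpha\|_2^2<\infty$. It generates the flow $m^\eta(t)=\operatorname{Law}\gamma^{X,\alpha}(t)$. Write $\langle J_\mu,\eta\rangle=\int J_\mu\,d\eta$. Section 3 shows that this cost has a unique minimizing plan $\eta^\mu$. Define the best response and the excess cost by

$$\mathcal B\mu=m^{\eta^\mu},\qquad \mathcal E_\mu(\eta)=\langle J_\mu,\eta-\eta^\mu\rangle\ge0 .$$

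An *equilibrium* is a flow with $m=\mathcal Bm$.

Every solution of (1) in the sense of [5] is an equilibrium. Indeed, the superposition principle [14, Theorem 8.2.1] represents $m$ by integral curves of $-D_pH(t,x,Dv)$. Since $m$ is absolutely continuous and the Lipschitz function $v=v[m]$ solves its equation a.e., the chain rule shows that almost all these curves are optimal.

**Theorem 1 (stability).** *There is exactly one equilibrium $m$. Put $v=v[m]$.*

*(a) Every plan satisfies $D_1(m^\eta,m)^2\le C\,\mathcal E_{m^\eta}(\eta)$.*

*(b) Every flow satisfies $\mathsf D(\mu,m)+\|v[\mu]-v\|_\infty\le C\,\mathsf D(\mu,\mathcal B\mu)$.*

*(c) Let $\mu_0$ be any flow, let $\lambda_0=1$, and suppose that*

$$\mu_{n+1}=(1-\lambda_n)\mu_n+\lambda_nb_n,\tag{2}$$

*where the flows $b_n$ satisfy $\mathsf D(b_n,\mathcal B\mu_n)\le\kappa$. Then, for $n\ge1$,*

$$\mathsf D(\mu_n,m)+\|v[\mu_n]-v\|_\infty\le C(\kappa+r_n).$$

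*Here $r_n=n^{-1/2}$ if $\lambda_n=1/(n+1)$, and $r_n=e^{-\lambda n/4}$ if $\lambda_n=\lambda\in(0,\lambda_*]$ for $n\ge1$. The threshold $\lambda_*>0$ depends only on $K,T,d$.*

### The scheme

Let $h=T/N$ and $\Delta x$ be at most $1/2$. Put $t_k=kh$ and $x_i=i\Delta x$ for $i\in\mathbb Z^d$. Let $\pi t=h\lfloor t/h\rfloor$, let $E_i$ be the cube of side $\Delta x$ centred at $x_i$, and let $\varphi_i$ be the multilinear hat functions. Set

$$\ell_k(x,a)=\min\Big\{\frac1h\int_{t_k}^{t_{k+1}}\ell(s,x,\alpha(s))\,ds:\ \alpha(s)\in A,\ \frac1h\int_{t_k}^{t_{k+1}}\alpha=a\Big\}.$$

This is the Legendre transform of the time average of $H$. It equals $\ell$ if $\ell$ is independent of time.

Given $\mu$, set $V_N=g(\cdot,\mu(T))$ and $M_{0,i}=m_0(E_i)$, and compute

$$
\begin{aligned}
V_k(x_i)&=\min_{a\in A}\Big\{h\ell_k(x_i,a)+\sum_j\varphi_j(-ha)V_{k+1}(x_i+x_j)\Big\}+\int_{t_k}^{t_{k+1}}f(s,x_i,\mu(s))\,ds,\\
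M_{k+1,j}&=\sum_i\varphi_j(x_i-ha_{k,i})M_{k,i},
\end{aligned}\tag{3}
$$

where $a_{k,i}$ is any minimizer. Define $\mathcal B_\Delta\mu(t)=\sum_iM_{k,i}\delta_{x_i}$ when $\pi t=t_k$. This is the usual semi-Lagrangian scheme and its adjoint (compare [1, 4]), with no mollification.

**Theorem 2 (error estimate).** *Run (2) with $b_n=\mathcal B_\Delta\mu_n$, and let $V^n$ be the discrete value function for $\mu_n$. With no condition relating $h$ and $\Delta x$,*

$$D_1(\mu_n,m)+\sup_{k,i}|V^n_k(x_i)-v(t_k,x_i)|\le C\Big(h+\min\Big\{\frac{\Delta x}{\sqrt h},\sqrt{\Delta x}\Big\}+r_n\Big).$$

*Every fixed point of $\mathcal B_\Delta$ satisfies the same bound without $r_n$.*

For example, $\Delta x=h^{3/2}$ and $\lambda=\lambda_*$ give error $O(h)$ after $O(|\log h|)$ iterations.

### Vanishing viscosity

For $0<\nu\le1/2$, a solution $(v^\nu,m^\nu)$ of (1) has the usual meaning. The function $v^\nu$ is bounded, continuous, Lipschitz in $x$, and solves its equation in $W^{1,2}_{q,\rm loc}([0,T)\times\mathbb R^d)$ for all $q<\infty$. The flow $m^\nu$ is the law of

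$$dX=-D_pH(t,X,Dv^\nu(t,X))\,dt+\sqrt{2\nu}\,dW,\qquad X_0\sim m_0.\tag{4}$$

**Theorem 3.** *Every such solution satisfies $D_1(m^\nu,m)+\|v^\nu-v\|_\infty\le C\sqrt\nu$.*

### Faster rates for smoother data

The next assumption concerns only the data and still allows shocks.

- **(S)** $A=\mathbb R^d$ and $\ell(t,\cdot,\cdot)$ has a $K$-Lipschitz gradient. The functions $H(t,\cdot,\cdot)$ and $f(t,\cdot,\mu)$ are $C^3$, with second and third derivatives bounded by $K$. Also $\|m_0\|_{BV}\le K$, and (A3) holds with $\mathsf d=d_w$.

This covers, for instance, $H=|p|^2/2$ with smooth monotone convolution couplings.

Write $\mathcal H=H-f(t,x,\mu(t))$. We define a particle version $\mathcal B'_\Delta$ of the forward step. Compute $V$ by (3). Start a particle of mass $m_0(E_i)$ at $y_0=x_i$, with $p_0$ the forward difference gradient of $V_0$ at $x_i$, and set

$$(y_{k+1},p_{k+1})=(y_k,p_k)+\int_{t_k}^{t_{k+1}}(-D_p\mathcal H,D_x\mathcal H)(s,y_k,p_k)\,ds.$$

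Let $\mathcal B'_\Delta\mu(t)$ be the distribution of the positions at time $\pi t$.

**Theorem 4.** *Assume (S). Then*

$$D_w(m^\nu,m)+\|v^\nu-v\|_\infty\le C\nu|\log\nu|.$$

*If $\Delta x=h$ and $b_n=\mathcal B'_\Delta\mu_n$ in (2), then*

$$D_w(\mu_n,m)+\sup_{k,i}|V_k^n(x_i)-v(t_k,x_i)|\le C(h|\log h|+r_n).$$

Section 8 shows that the mesh dependence in Theorem 2 and both viscosity rates are sharp over these classes of data.

### The mollified scheme

Finally, we obtain a rate for the scheme of [5] itself. We do not claim that this rate is sharp. Let $\bar\ell$ be the average of $\ell$ on each time step, and put $\tau(h)=\int_0^T\sup_{x,a}|\ell-\bar\ell|\,dt$.

**Theorem 5.** *Assume also that $A$ is compact and $\ell(t,\cdot,\cdot)$ is $C^2$, as in [5]. Consider the scheme of [5] with mollification parameter $\varepsilon$, where $\Delta x\le c_1h$, $h\le c_2\varepsilon^2$, and $\varepsilon$ is small. Its solutions approximate $m$ in $D_1$ and $v$ uniformly, with error at most*

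$$C\big(\varepsilon+\tau(h)+\Delta x/h\big)^{1/2}.$$

*The iterates (2), started from $\mu_0\equiv m_0$, satisfy the same bound plus $Cr_n$.*

## 3. Almost optimal trajectories

Fix $\mu$. Write $L=\ell+f(t,x,\mu(t))$, $G=g(\cdot,\mu(T))$, $J=J_\mu$ and $u=v[\mu](0,\cdot)$.

We write $w\in\mathcal S$ if $w$ is $C$-Lipschitz and $w-C|x|^2$ is concave. Then $D^2w$ is a measure with mass at most $C$ on each unit ball. With $D^+$ denoting the superdifferential, put

$$\omega_w(x,r)=r+\operatorname{diam}\bigcup_{|y-x|\le r}D^+w(y).$$

The first lemma is a form of an estimate of Carlier, Delalande and Mérigot [15].

**Lemma 6.** *If $w\in\mathcal S$, then $\int\omega_w(x,r)\,dm_0(x)\le Cr$ for all $r>0$.*

*Proof.* We may assume $r\le1$ and $w(0)=0$. Let $F=C|x|^2-w$, which is convex. Subtract a supporting affine function at $x$ to obtain $F_x\ge0$. On $\bar B(x,r)$, the subgradients of $F_x$ have norm at most $r^{-1}\sup_{\bar B(x,2r)}F_x$.

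By Jensen's inequality on balls of radius $r$, this supremum is at most $3^d$ times the mean of $F_x$ on $B(x,3r)$. That mean is $(k*F-F)(x)\ge0$, where $k$ is the normalized indicator of $B_{3r}$. Hence

$$\omega_w(\cdot,r)\le Cr+Cr^{-1}(k*F-F).$$

For a smooth cutoff $\chi\ge1_{B_K}$, we have $\int\chi(k*F-F)=\int F(k*\chi-\chi)\le Cr^2$. Now use (A5). ∎

By (A1), $D_pH(t,x,p)$ is the unique maximizer in the definition of $H$, and $|D_pH(t,x,0)|\le C$. Adding the strong concavity inequalities for maximizers $a,a'$ at $(x,p),(x',p')$ gives

$$K^{-1}|a-a'|^2\le(|p-p'|+K|x-x'|)\,|a-a'|.$$

Thus $D_pH$ is $C$-Lipschitz in $(x,p)$. Optimal controls exist by the direct method.

For any control $\alpha$, let $\gamma=\gamma^{x,\alpha}$ and define its costate

$$p(t)=DG(\gamma(T))+\int_t^TD_xL(s,\gamma,\alpha)\,ds.$$

Then $|p|\le C$. A Taylor expansion in the state variable and an integration by parts give, for all $y$ and $\beta$,

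$$
\begin{aligned}
J(y,\beta)-J(x,\alpha)\le{}&p(0)\cdot(y-x)+\int_0^T\big[\ell(t,\gamma,\beta)-\ell(t,\gamma,\alpha)-p\cdot(\beta-\alpha)\big]dt\\
&+C\big(|y-x|+\|\beta-\alpha\|_1\big)^2.
\end{aligned}\tag{5}
$$

Put $\delta=J(x,\alpha)-u(x)\ge0$. Taking $\beta=\alpha$ yields

$$u(y)\le u(x)+\delta+p(0)\cdot(y-x)+C|y-x|^2.\tag{6}$$

In particular $u\in\mathcal S$, and $p(0)\in D^+u(x)$ when $\alpha$ is optimal.

Next let $\bar\alpha=D_pH(t,\gamma,p)$. Take $y=x$ and $\beta=\alpha+\theta(\bar\alpha-\alpha)$ in (5). Strong convexity gives $-\delta\le(-\theta/(2K)+C\theta^2)\|\alpha-\bar\alpha\|_2^2$. For a small fixed $\theta$, this becomes

$$\|\alpha-\bar\alpha\|_2^2\le C\delta.\tag{7}$$

So optimal controls satisfy $\alpha=\bar\alpha$ and are bounded by $C$. These facts hold equally for other starting times. From now on $\omega=\omega_u$.

**Lemma 7.** *Let $\alpha$ have excess cost $\delta$ at $x$. Let $r>0$, and let $\alpha'$ be optimal at a point $x'$ with $|x-x'|\le r$. Then*

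$$\|\alpha-\alpha'\|_1\le C\big(\omega(x,r)+\delta/r\big).$$

*Proof.* Let $(\gamma,p)$ and $(\gamma',p')$ be the states and costates. For a unit vector $e$, put $y=x-re$ and choose $q\in D^+u(y)$. Semiconcavity and (6) give

$$u(x)\le u(y)+rq\cdot e+Cr^2\le u(x)+\delta+r(q-p(0))\cdot e+Cr^2.$$

Also $|q-p'(0)|\le\omega(x,r)$. Since $e$ is arbitrary,

$$|p(0)-p'(0)|\le C\omega(x,r)+\delta/r.$$

Let $z=|\gamma-\gamma'|+|p-p'|$. Then $|\alpha-\alpha'|\le|\alpha-\bar\alpha|+Cz$ and $\dot z\le Cz+C|\alpha-\alpha'|$. Gronwall's lemma and (7) give

$$\|\alpha-\alpha'\|_1\le C\big(z(0)+\sqrt\delta\big).$$

Finally, $\sqrt\delta\le r+\delta/r$. ∎

At a differentiability point of $u$, we have $\omega(x,r)\to0$ as $r\to0$. By Lemma 7, the optimal control $\alpha_x$ is therefore unique at such points and depends continuously on them. This defines $\eta^\mu$.

Integrate Lemma 7 against a plan $\eta$ and use Lemma 6. This gives $E\|\alpha-\alpha_X\|_1\le C(r+\mathcal E_\mu(\eta)/r)$. Optimizing in $r$ proves the key inequality

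$$D_1(m^\eta,\mathcal B\mu)^2\le C\,\mathcal E_\mu(\eta).\tag{8}$$

## 4. Proof of Theorem 1

Assumptions (A3) and (A4) give

$$|\langle J_\mu-J_{\mu'},\eta-\eta'\rangle|\le C\,\mathsf D(\mu,\mu')D_1(m^\eta,m^{\eta'}),\tag{9}$$

$$\langle J_{m^\eta}-J_{m^{\eta'}},\eta-\eta'\rangle\ge0.\tag{10}$$

Also $\|v[\mu]-v[\mu']\|_\infty\le C\mathsf D(\mu,\mu')$, so it suffices to estimate flows. We have

$$\mathcal E_\mu(\eta^{\mu'})+\mathcal E_{\mu'}(\eta^\mu)=\langle J_\mu-J_{\mu'},\eta^{\mu'}-\eta^\mu\rangle.$$

Combining this with (8) and (9) yields

$$\mathcal E_\mu(\eta^{\mu'})\le C\mathsf D(\mu,\mu')^2,\qquad D_1(\mathcal B\mu,\mathcal B\mu')\le C\mathsf D(\mu,\mu').\tag{11}$$

**Parts (a) and (b).** Let $m$ be an equilibrium; existence is proved below. By (10),

$$\mathcal E_m(\eta)=\langle J_m,\eta-\eta^m\rangle\le\langle J_{m^\eta},\eta-\eta^m\rangle\le\mathcal E_{m^\eta}(\eta).$$

With (8), this proves (a). Taking $\eta=\eta^\mu$ and using (11) gives $D_1(\mathcal B\mu,m)\le C\mathsf D(\mu,\mathcal B\mu)$. This proves (b), and hence uniqueness.

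**The iteration.** As in [7, 9], we use the excess cost as a Lyapunov function. Define

$$\eta_1=\eta^{\mu_0},\qquad \eta_{n+1}=(1-\lambda_n)\eta_n+\lambda_n\eta^{\mu_n},\qquad \bar\mu_n=m^{\eta_n}.$$

By convexity, $\mathsf D(\mu_n,\bar\mu_n)\le\kappa$. Put $\Gamma_n=\mathcal E_{\bar\mu_n}(\eta_n)$ and $z_n=\max(\sqrt{\Gamma_n},\kappa)$. Then $z_1\le C+\kappa$.

Fix $n\ge1$, and write $\lambda=\lambda_n$ and $\hat\eta=\eta^{\mu_n}$. By (8) and (11),

$$s:=\mathsf D(\bar\mu_{n+1},\bar\mu_n)=\lambda\,\mathsf D(\mathcal B\mu_n,\bar\mu_n)\le C\lambda z_n.$$

We split

$$\Gamma_{n+1}=(1-\lambda)\langle J_{\bar\mu_{n+1}},\eta_n-\hat\eta\rangle+\mathcal E_{\bar\mu_{n+1}}(\hat\eta).$$

Since $\eta_{n+1}-\eta_n=-\lambda(\eta_n-\hat\eta)$, inequality (10) gives

$$\langle J_{\bar\mu_{n+1}},\eta_n-\hat\eta\rangle\le\langle J_{\bar\mu_n},\eta_n-\hat\eta\rangle=\Gamma_n-\mathcal E_{\bar\mu_n}(\hat\eta).$$

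By (9) and (11),

$$\mathcal E_{\bar\mu_{n+1}}(\hat\eta)\le\mathcal E_{\bar\mu_n}(\hat\eta)+\langle J_{\bar\mu_{n+1}}-J_{\bar\mu_n},\hat\eta-\eta^{\bar\mu_{n+1}}\rangle\le\mathcal E_{\bar\mu_n}(\hat\eta)+Cs(s+\kappa).$$

Moreover, $\mathcal E_{\bar\mu_n}(\hat\eta)\le C\kappa^2$. Thus, for some $C_1\ge1$,

$$\Gamma_{n+1}\le(1-\lambda+2C_1\lambda^2)z_n^2+2C_1\lambda\kappa z_n.$$

Use $\sqrt{1+y}\le1+y/2$, and note that the resulting bound is at least $\kappa$. We obtain

$$z_{n+1}\le(1-\lambda_n/2+C_1\lambda_n^2)z_n+C_1\lambda_n\kappa.$$

For constant $\lambda\le\lambda_*:=1/(4C_1)$, the first factor is at most $1-\lambda/4$. For $\lambda_n=1/(n+1)$, the product of these factors from $k$ to $n$ is at most $C\sqrt{k/n}$, and $\sum_{k\le n}k^{-1}\sqrt{k/n}\le2$. In both cases,

$$z_n\le C(\kappa+r_n).$$

This argument did not use an equilibrium. Apply it with $\kappa=0$ and $\lambda=\lambda_*$. By (8), $D_1(\mu_n,\mathcal B\mu_n)$ decays geometrically, so $(\mu_n)$ is Cauchy in $D_1$. Its limit is an equilibrium by (11).

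Finally, (a) gives $\mathsf D(\mu_n,m)\le\kappa+Cz_n$, which proves (c). ∎

## 5. Proofs of Theorems 2 and 3

Interpolation and viscosity both add centred noise of some size $\sigma$ to the trajectories. A direct use of (8) would give only the rate $\sqrt\sigma$. The next lemma gives $\sigma$.

Fix $\mu$ and $x$. For a path $Z$, set

$$\tilde J(\alpha,Z)=\int_0^TL\big(t,\gamma^{x,\alpha}(\pi t)+Z(t),\alpha(t)\big)dt+G\big(\gamma^{x,\alpha}(T)+Z(T)\big).$$

We allow $h=0$, meaning $\pi t=t$. A *noise of size $\sigma>0$* is a random path with $EZ(t)=0$ for all $t$ and $E\|Z\|_\infty^4\le C\sigma^4$. For controls bounded by $C$,

$$|\tilde J(\alpha,Z)-J(x,\alpha)|\le C(h+\|Z\|_\infty).\tag{12}$$

If $\alpha$ is deterministic, Taylor's formula also gives

$$|E\tilde J(\alpha,Z)-\tilde J(\alpha,0)|\le C\sigma^2.\tag{13}$$

Put $\Omega(x,r)=\sum_{j\ge1}8^{-j}\omega(x,2^jr)$. By Lemma 6, $\int\Omega(x,r)\,dm_0\le Cr$.

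**Lemma 8.** *Let $\alpha^*$ be optimal for $J(x,\cdot)$, let $\alpha$ be a random control bounded by $C$, and let $Z,Z^*$ be noises of size $\sigma$. If $E\tilde J(\alpha,Z)\le E\tilde J(\alpha^*,Z^*)$, then*

$$E\|\alpha-\alpha^*\|_1\le C\,\Omega(x,C\rho),\qquad \rho=h+\sigma.$$

*Proof.* Put $e=\|\alpha-\alpha^*\|_1$, $\zeta=\rho+\|Z\|_\infty$ and $\delta=J(x,\alpha)-u(x)$. For $\beta\in\{\alpha,\alpha^*\}$, let $z^\beta(t)=Z(t)+\int_{\pi t}^t\beta$. The difference $R(\beta)=\tilde J(\beta,Z)-J(x,\beta)$ equals

$$\int_0^1\Big[\int_0^TD_xL(t,\gamma^{x,\beta}+\theta z^\beta,\beta)\cdot z^\beta\,dt+DG\big(\gamma^{x,\beta}(T)+\theta Z(T)\big)\cdot Z(T)\Big]d\theta.$$

We have $|z^\beta|\le C\zeta$ and $\|z^\alpha-z^{\alpha^*}\|_1\le he$. Since $D_xL$ and $DG$ are bounded and Lipschitz, $|R(\alpha)-R(\alpha^*)|\le C\zeta e$. The hypothesis and (13) therefore give

$$E\delta\le E\big[\tilde J(\alpha,Z)-\tilde J(\alpha^*,Z)\big]+CE[\zeta e]\le C\sigma^2+CE[\zeta e].$$

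Now apply Lemma 7 to each realization, with the random radius $r=\Lambda\zeta$:

$$E[\zeta e]\le CE[\zeta\,\omega(x,\Lambda\zeta)]+\frac C\Lambda\big(\sigma^2+E[\zeta e]\big).$$

Fix a large constant $\Lambda\ge1$ and absorb the last term. Since $\zeta\ge\rho$ and $\zeta\,\omega(x,\Lambda\zeta)\ge\sigma^2$,

$$\rho\,Ee\le CE[\zeta\,\omega(x,\Lambda\zeta)]\le C\sum_{j\ge1}P(\zeta\ge2^{j-1}\rho)\,2^j\rho\,\omega(x,2^j\Lambda\rho).$$

By Markov's inequality, the probability is at most $C16^{-j}$. ∎

**Proof of Theorem 2.** We use the Markov chain interpretation of the scheme [16].

Extend $V_k$ to $\mathbb R^d$ by replacing $x_i$ with $x$ in the first line of (3). The weights do not depend on $x$, and averages and infima preserve Lipschitz and semiconcavity constants. Each step increases these constants by at most $Ch$. Hence $V_k\in\mathcal S$.

By the definition of $\ell_k$, each step minimizes over controls $\alpha$ on $(t_k,t_{k+1})$. These minimizers are bounded by $C$. To see this, let $C_2$ bound the Lipschitz constant of the interpolant of $V_{k+1}$, and put $a^0(s)=D_pH(s,x,0)$. Replace $\alpha$ by $a^0$ on the set where $|\alpha-a^0|>2KC_2$. By strong convexity, this strictly lowers the cost unless the set is null.

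Consider the controlled chain that moves from $X_k$ to $X_k+x_j$ with probability $\varphi_j(-\int_{t_k}^{t_{k+1}}\alpha)$. The hat functions reproduce affine functions, so

$$\xi_k=X_{k+1}-X_k+\int_{t_k}^{t_{k+1}}\alpha$$

is a martingale difference, with $|\xi_k|\le\sqrt d\,\Delta x$. Each coordinate has conditional variance $\theta(1-\theta)\Delta x^2$, where $\theta\in[0,1]$ and $\min(\theta,1-\theta)\Delta x\le Ch$ for bounded controls. Thus

$$E\big[|\xi_k|^2\mid X_0,\dots,X_k\big]\le Ch\sigma^2,\qquad \sigma:=\min\{\Delta x/\sqrt h,\sqrt{\Delta x}\}\ge\Delta x.$$

Burkholder's inequality [17, Theorem 2.11] now shows that $Z(t)=\sum_{t_{k+1}\le t}\xi_k$ satisfies

$$E\|Z\|_\infty^4\le C\big((Nh\sigma^2)^2+\Delta x^4\big)\le C\sigma^4.$$

The cost of the chain is exactly $\tilde J(\alpha,Z)$, and by dynamic programming $V_0(x)$ is its least expected value. Using each problem's optimal control in the other problem, (12) gives $|V_0-u|\le C\rho$. The same argument gives

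$$\|V_k-v[\mu](t_k,\cdot)\|_\infty\le C\rho\quad\text{for all }k.\tag{14}$$

Now draw $x\sim m_0$ and start the optimal chain at the centre $\hat x$ of its cell. The law of $X_k$ is $\mathcal B_\Delta\mu(t_k)$. Let $\alpha^*$ be optimal for $J(\hat x,\cdot)$. It is an admissible control for the chain, so Lemma 8 applies at $\hat x$. Lemma 7 gives $\|\alpha^*-\alpha_x\|_1\le C\omega(x,C\rho)$. Since $\omega(\hat x,r)\le\omega(x,r+C\rho)$, we obtain

$$E\big[|X_k-\gamma^{x,\alpha_x}(t)|\ \big|\ x\big]\le C\Omega(x,C\rho)\qquad(\pi t=t_k).$$

Integration in $x$ yields $D_1(\mathcal B_\Delta\mu,\mathcal B\mu)\le C\rho$, uniformly in $\mu$. Theorem 1 and (14) finish the proof. ∎

**Proof of Theorem 3.** Take $\mu=m^\nu$, $h=0$ and $Z=Z^*=\sqrt{2\nu}\,W$, a noise of size $\sqrt\nu$. The standard verification argument, using the Itô–Krylov formula [18, §2.10], shows that $v^\nu$ is the value function for $E\tilde J$ over adapted controls and that (4) is optimal. Hence $v^\nu(t,\cdot)\in\mathcal S$, and the optimal control is bounded by $C$.

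As above, (12) gives $\|v^\nu-v[\mu]\|_\infty\le C\sqrt\nu$. Applying Lemma 8 conditionally on $X_0$ gives $D_1(\mu,\mathcal B\mu)\le C\sqrt\nu$. Now use Theorem 1(b). ∎

## 6. Proof of Theorem 4

Assume (S). We first improve the estimates for the uncoupled value functions. The viscous estimate is that of [12, 13]. The proof below also covers measurable time dependence and the scheme.

**Lemma 9.** *We have*

$$\|V_k-v[\mu](t_k,\cdot)\|_\infty\le C(h+\sigma^2|\log h|),\qquad \|v^\nu-v[m^\nu]\|_\infty\le C\nu|\log\nu|.$$

*Proof.* We treat starting time $0$; other times are identical. The upper bounds on $V_0-u$ and $v^\nu(0,\cdot)-u$ follow by using a deterministic optimal control, then (13), then (12) with $Z=0$.

For the lower bounds, let $(\alpha,Z)$ be optimal for the noisy problem, and put $Y=\gamma^{x,\alpha}+Z$. For the chain, define

$$Q(t)=\sum_{t_{k+1}>t}\frac{\xi_k}{t_{k+1}},\qquad S=0.$$

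For the diffusion, define

$$Q(t)=\int_t^T1_{\{s>\nu\}}\frac{dZ(s)}s,\qquad S(t)=Z(t\wedge\nu).$$

In both cases, $\int_0^tQ=Z(t)-S(t)+tQ(t)$. For each realization, $\alpha-Q$ is an admissible control because $A=\mathbb R^d$. Its trajectory is $Y+tQ-S$.

We have $Q(T)=0$, and $Q(t)$ has conditional mean zero given $(Y(t),\alpha(t))$. Remove $S$ by Lipschitz continuity and expand the cost in $Q$. The linear terms have mean zero, so

$$u(x)\le EJ(x,\alpha-Q)\le E\Big[\int_0^TL(t,Y,\alpha)\,dt+G(Y(T))\Big]+C\sup_tE|S(t)|+C\int_0^TE|Q|^2dt.$$

For the chain, the first term on the right is at most $V_0(x)+Ch$, and

$$\int_0^TE|Q|^2dt=\sum_k\frac{E|\xi_k|^2}{t_{k+1}}\le C\sigma^2|\log h|.$$

For the diffusion, the first term is $v^\nu(0,x)$, while $E|S(t)|\le C\nu$ and $\int_0^TE|Q|^2dt\le C\nu|\log\nu|$. ∎

Next we estimate the densities. Fix $t$ and a test function $\psi$ from the definition of $d_w$. For $s\le t$, let $\Psi(s,x,p)=\psi(y(t))$, where $(y,p)$ solves

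$$\dot y=-D_p\mathcal H,\qquad \dot p=D_x\mathcal H\tag{15}$$

with initial value $(x,p)$ at time $s$. By (S), the first and second derivatives of $\Psi$ in $(x,p)$ are bounded by $C$. By Section 3,

$$\int\psi\,d\mathcal B\mu(t)=\int\Psi(0,x,Du(x))\,dm_0.$$

For every $w\in\mathcal S$, we claim that

$$\Big|\int\big[\Psi(0,x,Dw)-\Psi(0,x,Du)\big]dm_0\Big|\le C\|w-u\|_\infty.\tag{16}$$

Indeed, the integral is $\int F\cdot D(w-u)\,dx$, where

$$F=m_0\int_0^1D_p\Psi\big(0,x,Du+\theta D(w-u)\big)d\theta.$$

The functions $m_0$, $Du$ and $Dw$ are bounded in $L^\infty$ and locally in $BV$, and $D_p\Psi$ is bounded and Lipschitz. Thus $F$ has compact support and $\|F\|_{BV}\le C$. Integration by parts proves (16).

**The particle scheme.** Let $x\in E_i$ be a differentiability point of $V_0$. By the mean value theorem for semiconcave functions, the initial momentum of particle $i$ is within $C\omega_{V_0}(x,C\Delta x)$ of $DV_0(x)$.

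The Euler steps have global error $Ch$, since the vector field in (15) is Lipschitz in $(x,p)$ and bounded along these trajectories. Hence Lemma 6 gives

$$\Big|\int\psi\,d\mathcal B'_\Delta\mu(t)-\int\Psi(0,x,DV_0)\,dm_0\Big|\le C(h+\Delta x).$$

For $\Delta x=h$ we have $\sigma^2=h$. By (16) and Lemma 9, $D_w(\mathcal B'_\Delta\mu,\mathcal B\mu)\le Ch|\log h|$. Apply Theorem 1(c) with $\mathsf d=d_w$, and Lemma 9 once more.

**Vanishing viscosity.** Take $\mu=m^\nu$, write $w=v^\nu$, and let $t<T$. Apply interior $L^q$ estimates for the heat operator to $\partial_sw+\nu\Delta w=\mathcal H(s,x,Dw)$ and to its first two spatial derivatives. They show that $w$, $Dw$ and $D^2w$ are bounded in $W^{1,2}_q([0,t]\times B)$, uniformly over unit balls $B$, for all $q<\infty$. These bounds depend on $\nu$ and serve only to justify Itô's formula.

Let $\mathcal L=\partial_s+\nu\Delta-D_p\mathcal H\cdot D$ be the generator of (4). By (S), $D^2_{pp}H\ge K^{-1}I$. Differentiating the equation gives $\mathcal LDw=D_x\mathcal H$ and

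$$\mathcal L\Delta w=\sum_i\big(\mathcal H_{x_ix_i}+2\mathcal H_{x_ip}\cdot Dw_{x_i}+\mathcal H_{pp}Dw_{x_i}\cdot Dw_{x_i}\big)\ge\frac{|D^2w|^2}{2K}-C.$$

Therefore

$$\frac1{2K}E\int_0^t|D^2w(s,X_s)|^2ds\le C+E\Delta w(t,X_t)-\int\Delta w(0,\cdot)\,dm_0\le C.\tag{17}$$

The last inequality uses $w(s,\cdot)\in\mathcal S$ and (A5).

Put $P_s=Dw(s,X_s)$. The pair $(X,P)$ solves (15) with the added noise $\sqrt{2\nu}\,(dW,D^2w\,dW)$. Since $\Psi$ is constant along solutions of (15), Itô's formula and (17) give

$$\big|E\psi(X_t)-E\Psi(0,X_0,P_0)\big|\le C\nu\,E\int_0^t(1+|D^2w|^2)\,ds\le C\nu.$$

With (16) and Lemma 9, this yields $d_w(\mu(t),\mathcal B\mu(t))\le C\nu|\log\nu|$. The case $t=T$ follows by continuity. Theorem 1(b) and Lemma 9 finish the proof. ∎

## 7. Proof of Theorem 5

We first recall the scheme of [5]. Its nodal values are those of (3) for the data $\bar\ell$ and $\mu\circ\pi$. Let $w_k$ be their interpolant, mollified at scale $\varepsilon$, and set

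$$\Phi_k(x)=x-\int_{t_k}^{t_{k+1}}D_pH(s,x,Dw_k(x))\,ds.$$

Draw $X\sim m_0$ and choose $X_0$ uniformly in its cell. Then choose $X_{k+1}$ uniformly in the cell containing $\Phi_k(X_k)$. The numerical density $\tilde{\mathcal B}\mu$ is the law of $X_k$ at time $t_k$, interpolated linearly in time.

Under our mesh conditions, [5, Propositions 4.4, 4.7 and 4.8] give the following bounds, uniformly in $\mu$ and the mesh:

- $w_k\in\mathcal S$;
- $\tilde{\mathcal B}\mu$ has bounded density and bounded support, and is $C$-Lipschitz in time for $d_1$.

It therefore suffices to consider flows $\mu$ that are $C$-Lipschitz in time. Put $u_k=v[\mu](t_k,\cdot)$. Since $h+\sigma\le C\varepsilon$, (14) gives $\|w_k-u_k\|_\infty\le C(\varepsilon+\tau(h))$.

For $z=w_k-u_k$ and a cutoff $\chi$,

$$\int\chi|Dz|^2=-\int z\operatorname{div}(\chi Dz)\le C\|z\|_\infty.$$

The density and support bounds then imply

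$$E|Dw_k(X_k)-Du_k(X_k)|^2\le C(\varepsilon+\tau(h)).\tag{18}$$

Define $\alpha(s)=D_pH(s,X_k,Dw_k(X_k))$ on $[t_k,t_{k+1})$, and consider the one-step excess

$$\delta_k=\int_{t_k}^{t_{k+1}}L\Big(s,X_k-\int_{t_k}^s\alpha,\ \alpha(s)\Big)ds+u_{k+1}(\Phi_k(X_k))-u_k(X_k).$$

Apply (5) on $[t_k,T]$ around an optimal control from $X_k$, replacing that control by $\alpha$ on the first step only. Almost surely, the optimal state and costate on this step are within $Ch$ of $X_k$ and $q=Du_k(X_k)$. Hence

$$
\begin{aligned}
\delta_k&\le\int_{t_k}^{t_{k+1}}\big[\ell(s,X_k,\alpha)-q\cdot\alpha+H(s,X_k,q)\big]ds+Ch^2\\
&\le Ch\,|q-Dw_k(X_k)|^2+Ch^2.
\end{aligned}
$$

The second inequality holds because the integrand is the first-order Taylor remainder of $H(s,X_k,\cdot)$ at $Dw_k(X_k)$.

Let $\eta$ be the law of $(X,\alpha)$. Each resampling moves the state by at most $C\Delta x$, so $|X_k-\gamma^{X,\alpha}(t_k)|\le C\Delta x/h$. Telescoping and using (18), we get

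$$\mathcal E_\mu(\eta)\le\sum_kE\delta_k+C\Delta x/h\le C\big(\varepsilon+\tau(h)+\Delta x/h\big).$$

Also $D_1(\tilde{\mathcal B}\mu,m^\eta)\le C(h+\Delta x/h)$. By (8),

$$D_1(\tilde{\mathcal B}\mu,\mathcal B\mu)\le C\big(\varepsilon+\tau(h)+\Delta x/h\big)^{1/2}.$$

Theorem 1 and the bound on $w_k-u_k$ finish the proof. ∎

## 8. Sharpness

Sharpness means that the estimates cannot be improved with constants depending only on $K,T,d$.

**Theorem 1(a).** Take $T=1$, $A=\mathbb R^d$, $\ell=|a|^2/2$ and $f=g=0$. A constant control $a$ gives distance $|a|$ and excess cost $|a|^2/2$.

**Theorems 2 and 3.** Take $d=T=1$, $A=\mathbb R$, $f=g=0$ and $\ell=(a-a_0)^2/2$. The exact solution translates $m_0$ at speed $a_0$. For $a_0=1$, any approximation that is constant on time steps has error at least of order $h$.

For the term $\sigma=\min\{\Delta x/\sqrt h,\sqrt{\Delta x}\}$, choose

$$a_0=\min\{1,\Delta x/(2h)\},\qquad \zeta=2\pi\lceil1/\sigma\rceil,\qquad m_0=(1+\cos\zeta x)1_{[0,1]}.$$

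As $h,\Delta x\to0$, we have $\zeta\Delta x\to0$. At frequency $\zeta$, the Fourier transform of $m(1)$ has modulus $1/2$, and that of the discrete initial measure has modulus $1/2+o(1)$.

Put $\theta=ha_0/\Delta x$, so that $\theta(1-\theta)\Delta x^2\ge h\sigma^2/4$. Each step multiplies the modulus by

$$\big(1-4\theta(1-\theta)\sin^2(\zeta\Delta x/2)\big)^{1/2}\le1-ch,$$

with an absolute constant $c>0$. The transforms at time $1$ thus differ by a fixed positive amount. Since $e^{i\zeta x}$ is $\zeta$-Lipschitz, the $d_1$ error is at least $c'\sigma$.

For viscosity, take $\sigma=\sqrt\nu$ and use the damping factor $e^{-\nu\zeta^2}$.

The same lower bounds hold for the value function. Take $g(x,\mu)=\int\psi\,d\mu$, where $\psi$ is a $1$-Lipschitz sinusoid detecting the error. This coupling satisfies (A2)–(A4) and does not change the trajectories.

**The viscous rate in Theorem 4.** This follows from the known uncoupled obstruction [12, 13]. Take $T=1$, $H=|p|^2/2$ and $f=0$. Choose $g\in C_c^\infty$ with $g\ge-|x|^2/2$ and equality on $B_1$. Then $v(0,0)=0$, while the Hopf–Cole formula gives

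$$v^\nu(0,0)\le-2\nu\log\big((4\pi\nu)^{-d/2}|B_1|\big)=-d\,\nu|\log\nu|+O(\nu).$$
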